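\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\RSC}{\mathbf{RSC}_{\mathrm{Nis}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\dlog}{\operatorname{dlog}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\colim}{\operatornamewithlimits{\varinjlim}}
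\newcommand{\isom}{\overset{\simeq}{\longrightarrow}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Lie algebras of reciprocity sheaves]{Lie algebras of reciprocity sheaves and Bloch's conjecture to infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the tangent space and the jet spaces of an arbitrary reciprocity sheaf in characteristic zero, in terms of its morphisms to K\"ahler differentials. For zero-cycles modulo rational equivalence on a smooth projective variety $X$ of any dimension $d$, this identifies the tangent space defined by families of cycles with Bloch's formal tangent space $H^d(X,\Omega^{d-1}_{X/\Q})$. As an application, the generalized Bloch conjecture and the Bloch--Beilinson conjecture on zero-cycles over $\ol\Q$ hold to infinite order along every arc.
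\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field of characteristic zero. All presheaves take values in $\Q$-vector spaces. We write $\Sm$ for the category of smooth separated $k$-schemes of finite type, $\PST$ for presheaves with transfers, and $\RSC\subset\PST$ for the reciprocity sheaves of Kahn--Saito--Yamazaki \cite{ksyI}, \cite{ksyII}. Among them are all $\A^1$-invariant Nisnevich sheaves with transfers, the commutative algebraic groups, and the sheaves $\Omega^i$ of absolute K\"ahler differentials.

From their cancellation theorem, Merici and Saito \cite{ms} deduced a description of the morphisms from $\sK^M_n$ and $\Omega^n$ to $\Omega^m$. A morphism from a reciprocity sheaf $F$ to differential forms is an infinitesimal invariant of $F$. The classical example is due to Mumford \cite{mumford}: a regular form on a smooth projective variety induces a form on the base of each family of zero-cycles, and the induced form depends only on the family modulo rational equivalence. We show that, for every $F$, \emph{differential forms are the only infinitesimal invariants}.

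To give this a meaning, extend $F$ to all $k$-algebras $A$ by
\begin{equation}\label{kan}
F(A)=\colim_{R\to A}F(R),
\end{equation}
where $R$ runs over the smooth $k$-algebras mapping to $A$. Let $K\{t\}$ be the henselization of $K[t]$ at $(t)$, for a field $K\supset k$. We call the elements of $F(K\{t\})$ \emph{arcs}. Then
\[F(K[t]/t^n)=F(K\{t\})/\Fil^n,\]
where $\Fil^n$ is spanned by the differences $x^*\beta-y^*\beta$, with $\beta\in F(S)$, $S\in\Sm$, and $x,y\in S(K\{t\})$ congruent modulo $t^n$. Thus we impose only the relations that no notion of contact of order $n-1$ can avoid. The \emph{Lie algebra} of $F$ is
\[\Lie F(K)=\Ker\big(F(K[\epsilon])\to F(K)\big),\qquad \epsilon^2=0.\]

The answer involves forms with coefficients. Put $\Lambda=\Omega^\bullet_{k}$, the exterior algebra of $\Omega^1_{k/\Q}$. A graded $\Lambda$-module $W$ is \emph{non-positive} if $W^j=0$ for $j>0$. For such a module, put
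\[\Omega^j_W(A)=(W\otimes_\Lambda\Omega^\bullet_A)^j .\]
These are reciprocity sheaves. If $W$ is $k$ placed in degree $-m$, then $\Omega^j_W=\Omega^{m+j}_{/k}$. For $\eta\in\Omega^1_W(K\{t\})$, let $\dot\eta\in\Omega^0_W(K)\otimes_KK\{t\}$ be the coefficient of $dt$. Our main theorem is as follows.

\begin{thm}\label{main}
For every $F\in\RSC$ there are a non-positive module $W=W_F$ and a morphism $\omega_F:F\to\Omega^1_{W}$ in $\PST$ with the following properties.
\begin{itemize}
\item[(1)] For every non-positive module $W'$, composition with $\omega_F$ gives
\[\Hom_\Lambda(W,W')\isom\Hom_{\PST}(F,\Omega^1_{W'}).\]
\item[(2)] For every field $K\supset k$, the map $z\mapsto\dot\omega_F(z)(0)$ induces
\[\Lie F(K)\isom\Omega^0_{W}(K).\]
\item[(3)] For every $K$ and $n\geq1$, the map $z\mapsto(z(0),\dot\omega_F(z))$ induces
\[F(K[t]/t^{n+1})\isom F(K)\oplus\big(\Lie F(K)\otimes_KK[t]/t^n\big).\]
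\end{itemize}
\end{thm}

By (1), the module $W_F$ can be computed from generators and relations for $F$. Let $X$ be smooth and projective of pure dimension $d$, and let $h_0(X)$ be the sheaf $S\mapsto\CH_0(X_{k(S)})_\Q$. Its arcs are the algebraic one-parameter deformations of zero-cycles, modulo rational equivalence. They include those in which points collide.

\begin{thm}\label{cycles}
There are natural isomorphisms
\[\Lie h_0(X)(K)\simeq H^d(X_K,\Omega^{d-1}_{X_K/\Q}),\]
\[h_0(X)(K[t]/t^{n+1})\simeq\CH_0(X_K)_\Q\oplus H^d(X_K,\Omega^{d-1}_{X_K/\Q})^{\oplus n}.\]
\end{thm}

Say that an arc $z$ is \emph{constant to infinite order} if $z-z(0)\in\Fil^n$ for all $n$.

\begin{cor}\label{bloch}
Let $z\in h_0(X)(K\{t\})$.
\begin{itemize}
\item[(1)] Let $\pi$ be an idempotent Chow correspondence on $X$ which kills $H^0(X,\Omega^j_{X/k})$ for all $j\geq1$. Then $\pi_*z$ is constant to infinite order.
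\item[(2)] Suppose that $H^0(X,\Omega^j_{X/k})=0$ for all $j\geq2$, or that $K$ is algebraic over $\Q$. If $z$ has degree zero and trivial Albanese class, then $z$ is constant to infinite order.
\end{itemize}
\end{cor}

The generalized Bloch conjecture predicts that the arcs in (1), and in the first case of (2), are constant. We do not prove this, since $\bigcap_n\Fil^n$ need not vanish. The second case of (2) is the infinitesimal form of the Bloch--Beilinson conjecture that the Albanese kernel vanishes over $\ol\Q$. Positive characteristic, and thickenings other than $K[t]/t^n$, are not treated.

\medbreak

Bloch \cite{blochK2}, \cite[Lecture 6]{blochlect} \emph{defined} a formal completion of $\CH^2(X)$ by means of $H^2(X_A,\sK_2)$. He computed it, starting from van der Kallen's description of $K_2(k[\epsilon])$ \cite{vdk}, and Stienstra \cite{stienstra} pursued this computation. Green and Griffiths \cite{gg} asked for its meaning in terms of moving cycles. On a surface they built tangent spaces to cycles and to rational equivalences out of the local cohomology of absolute forms, and showed that the quotient is Bloch's group. Dribus, Hoffman and Yang \cite{dhy} extended this to all dimensions by $K$-theory. In these works the tangent to an arc is recorded by forms or by $K$-theory. Here it is defined by the sheaf $h_0(X)$ alone, and the main point is that two arcs with the same differential invariants are indeed equivalent.

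The extension \eqref{kan} is familiar from $K$-theory and motivic cohomology (see \cite[App. A]{ehksy}). Lemma \ref{homs} below is close to the computations of $\G_a\otimes\G_m$ and $\G_a\otimes\G_a$ in \cite{ir} and \cite{rsy}. Proposition \ref{alt} is related to Rovinsky's observation that homotopy invariant objects map only to alternating tensors \cite{rov}. To my knowledge Theorem \ref{main} is new already for $\A^1$-invariant sheaves.

\medbreak

The paper is organized as follows.
\begin{itemize}
\item Section \ref{recollection} collects the facts we need, and shows that $\Lie F$ is an $\sO$-module.
\item Section \ref{fractions} shows that a functor on fields whose sections over $K(x)$ have partial fraction expansions is of the form $\Omega^0_W$.
\item Section \ref{reciprocity} proves a reciprocity law for $\Lie F$ on the line, by lifting a rational equivalence from $K[\epsilon]$ to $K\{t\}$. This gives the partial fractions, and hence the module $W_F$.
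\item Section \ref{completion} completes the proof of Theorem \ref{main}. Transfers along $t\mapsto t^n$ show that the derivative of a section is alternating, and they control the higher jets.
\item Section \ref{zerocycles} deduces Theorem \ref{cycles} and Corollary \ref{bloch}.
\item Section \ref{homOmega} answers the question raised in \cite[\S0]{ms}, by proving the formulas for $\Hom(\Omega^n,\Omega^m)$ and $\Hom(\sK_n^M,\Omega^m)$ without modulus sheaves.
\end{itemize}

\subsection*{Conventions}
From now on a \emph{field} is an extension of $k$ of finite transcendence degree. The theorems follow for all extensions by passing to colimits. A $k$-algebra is \emph{ind-smooth} if it is a filtered colimit of smooth ones. For such an algebra, \eqref{kan} is the usual value of $F$. We write $R\{t\}$ and $R\{t,s\}$ for the henselizations of $R[t]$ and $R[t,s]$ along $(t)$ and $(t,s)$, and we denote pullbacks by substitution, as in $e(t^n)$. Graded modules obey the Koszul sign rule.

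\section{Recollection on reciprocity sheaves}\label{recollection}

Let $F\in\RSC$. We use the following facts.
\begin{enumerate}
\item\label{inj} For connected $S\in\Sm$, the map $F(S)\to F(k(S))$ is injective \cite[Th. 0.2]{saito}. The same follows for limits of such schemes with \'etale transition maps.

\item\label{modulus} Let $\ol C$ be a smooth projective curve over a field $E$, let $C\subset\ol C$ be a dense affine open, and let $\beta\in F(C)$. There is an effective divisor $D$ with support $\ol C-C$, called a \emph{modulus} of $\beta$, such that $\beta(\div g)=0$ in $F(E')$ for every extension $E'/E$ and every rational function $g\equiv1\bmod D$ on $\ol C_{E'}$. This is the reciprocity condition pulled back to $\ol C$ (cf. \cite[Th. 3.2.1]{ksyII}).

\item\label{lift} If $(B,I)$ is a henselian pair of $k$-algebras and $R$ is smooth, then every map $R\to B/I$ lifts to $B$ \cite{elkik}. Hence $F(B)\to F(B/I)$ is surjective, and its kernel is spanned by the $x^*\beta-y^*\beta$ with $\beta\in F(R)$ and $x,y:R\to B$ congruent modulo $I$.

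\item\label{forms} The $\Omega^i$ are reciprocity sheaves \cite[App. A]{ksyI}. Suppose $G\in\PST$ has injective pullbacks along dominant \'etale maps. By a lemma of R\"ulling \cite[Lem. 1.1]{ms}, any morphism of presheaves from an object of $\PST$ to $G$ respects transfers. A presentation of $W$ exhibits $\Omega^j_W$ as a cokernel of direct sums of sheaves $\Omega^i$, so it is a reciprocity sheaf \cite[Th. 0.1]{saito}. A choice of \'etale coordinates on a smooth algebra $R$ gives
\begin{equation}\label{coords}
\Omega^j_W(R)=\bigoplus_{i\geq0}W^{j-i}\otimes_k\Omega^i_{R/k}.
\end{equation}
In particular $\Omega^j_W$ is locally free, and R\"ulling's lemma applies to it.
\end{enumerate}

In the rest of this section $R$ is ind-smooth, and we put
\[L(R)=\Ker\big(F(R[\epsilon])\to F(R)\big).\]
The functor $L$ commutes with filtered colimits.

\begin{lemma}\label{galois}
Let $R\to R'$ be a finite \'etale Galois extension with group $\Gamma$. Then $F(R[t]/t^n)=F(R'[t]/t^n)^\Gamma$.
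\end{lemma}
\begin{proof}
The ring $R\{t,s\}/(s(s-t^n))$ is the fibre product of two copies of $R\{t\}$ over $R[t]/t^n$. Applying \eqref{lift} to this quotient and to $R[t]/t^n$, we get an exact sequence
\[F(R\{t,s\})\xrightarrow{b\,\mapsto\,b(t,t^n)-b(t,0)}F(R\{t\})\to F(R[t]/t^n)\to0.\]
The first two terms satisfy Galois descent, because $F$ is $\Q$-linear and has transfers. Taking $\Gamma$-invariants is exact.
\end{proof}

\begin{lemma}\label{average}
Suppose $R$ contains $\Q(\mu_n)$. For $e\in F(R\{t\})$ there is $e'\in F(R\{t\})$ with $\sum_{\zeta\in\mu_n}e(\zeta t)=e'(t^n)$. The same holds in the first variable of $R\{t,s\}$.
\end{lemma}
\begin{proof}
Take for $e'$ the transfer of $e$ along the finite flat, generically Galois map $t\mapsto t^n$.
\end{proof}

Let $g:R_0\to R$ be a map from a smooth algebra, let $v:R_0\to R$ be a $k$-derivation along $g$, and let $\beta\in F(R_0)$. Put
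\[\partial_v\beta=(g+\epsilon v)^*\beta-g^*\beta\in L(R).\]
These elements span $L(R)$. We let $f\in R$ act on $L(R)$ through $\epsilon\mapsto f\epsilon$, so that $f\cdot\partial_v\beta=\partial_{fv}\beta$.

\begin{lemma}\label{module}
The element $\partial_v\beta$ is additive in $v$. Hence $L(R)$ is an $R$-module. If $R$ is a domain and $R\to R'$ is finite \'etale, then $L(R)\otimes_RR'\isom L(R')$.
\end{lemma}
\begin{proof}
Given $v_1,v_2$, lift $g+tv_1+sv_2$ from $R[t,s]/(t,s)^2$ to $R\{t,s\}$. Let $b$ be the pullback of $\beta$, and put
\[c=b(t,s)-b(t,0)-b(0,s)+b(0,0).\]
We must show $c(t,t)\equiv0$, where $\equiv$ denotes equality in $F(R[\epsilon])$. By Lemma \ref{average} we have $c(t,s)+c(-t,s)=c'(t^2,s)$, and $c'(0,s)=2c(0,s)=0$. This gives the first of the relations
\[c(t,t)+c(-t,t)\equiv0,\quad c(-t,t)+c(-t,-t)\equiv0,\quad c(t,t)+c(-t,-t)\equiv0.\]
The second is obtained in the same way from the variable $s$, and the third by averaging $c(t,t)$. Together they give $2c(t,t)\equiv0$.

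In the Galois case the last assertion follows from Lemma \ref{galois} and Galois descent of modules. The general case follows by faithfully flat base change to a Galois closure.
\end{proof}

\section{Some lemmas on partial fractions}\label{fractions}

This section does not use \S\ref{recollection}, apart from the formula \eqref{coords}. A \emph{linear functor} is a functor $N$ on fields such that $N(K)$ is a $K$-vector space, each $N(K)\to N(K')$ is $K$-linear and injective, and $N(K)\otimes_KK'\to N(K')$ is bijective when $K'/K$ is algebraic.

A \emph{homomorphism $\G_a\to N$ over $K$} is a family of additive maps $K'\to N(K')$, natural in the extension $K'/K$. Homomorphisms $\G_m\to N$ and \emph{derivations} over $K$ are defined in the same way. Derivations need not vanish on $K$. By Galois descent it suffices to give such a family on algebraically closed $K'$.

Let $K$ be algebraically closed. For $c\in K$ write $a_c=1/(a-c)$, and write $a_\infty=a$. We say that $N$ \emph{has partial fractions} if, for all such $K$, every element of $N(K(x))$ is a finite sum
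\begin{equation}\label{pf}
\xi_0+\sum_{c\in K}\phi_c(x-c)+\sum_{c\in K\cup\{\infty\}}\ \sum_{i\geq1}\psi_{c,i}(x_c^i),
\end{equation}
where $\xi_0\in N(K)$, and $\phi_c:\G_m\to N$ and $\psi_{c,i}:\G_a\to N$ are homomorphisms over $K$. Ordinary partial fractions show that $\Omega^0_W$ is an example.

Let $\Sigma\subset K$ be finite, and put $h=\prod_{c\in\Sigma}(T-c)$ and $U=\A^1_K-\Sigma$. Let $a,b$ be monic polynomials of the same degree $n$ over a $K$-algebra, both invertible modulo $h$. We write
\[a\sim_mb\quad\text{if}\quad a\equiv b\bmod h^m\ \text{ and }\ \deg(a-b)\leq n-m.\]
For algebraically closed $K'\supset K$, let $J(K')$ be the group of divisors on $U_{K'}$ modulo all $\div a-\div b$ with $a\sim_mb$. This is Rosenlicht's generalized Picard group \cite[Ch. V]{serre}. The assignment $[u]\mapsto(1,(u-c)_c,(u_c^i)_{c,i})$ gives
\begin{equation}\label{jac}
J(K')\isom\Z\times\prod_{c\in\Sigma}K'^\times\times\prod_{c\in\Sigma\cup\{\infty\}}\ \prod_{1\leq i<m}K'.
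\end{equation}
To see this, expand the logarithm of $\prod(T-u)^{n_u}$ at the points of $\Sigma\cup\{\infty\}$, and use the Chinese remainder theorem for surjectivity.

\begin{lemma}\label{unique}
For a linear functor $N$, the components of \eqref{pf} are determined by the sum.
\end{lemma}
\begin{proof}
Suppose the sum vanishes. For large $\Sigma$ and $m$, its components define a homomorphism $J(K')\to N(K')$ which kills $[u]$ whenever $u$ is transcendental over $K$. Let $u\in U(K')$ be arbitrary. Take indeterminates $y_1,y_2$ and $n\gg0$, and put
\[b=(T-u)(T-y_1)^n,\qquad a=b+y_2h^m.\]
Then $a\sim_mb$, and $a$ has no root in $K$. So $[u]$ is killed after a field extension, and hence already in $N(K')$. By \eqref{jac} all the components vanish.
\end{proof}

For the rest of the section, $N$ is a linear functor with partial fractions. Let $\sigma$ and $\tau$ act on $N(K(x))$ by $x\mapsto2x$ and $x\mapsto x+1$.

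\begin{lemma}\label{homs}
Let $K$ be any field.
\begin{itemize}
\item[(1)] If $\psi:\G_a\to N$ is a homomorphism over $K$, then $f\mapsto\psi(f)-f\psi(1)$ is a derivation.
\item[(2)] If $\phi:\G_m\to N$ is a homomorphism over $K$, then $\phi(f)=f^{-1}\partial f$ for a derivation $\partial$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $K$ is algebraically closed. We first note:
\begin{itemize}
\item[$(*)$] if $w\geq1$ and $(\sigma-2^w)^2\xi=0$, then $\xi=\psi_{\infty,w}(x^w)$.
\end{itemize}
Indeed, consider the points $c\in K^\times$ occurring in the expansions of the elements of $\Q\xi+\Q\sigma\xi$. By Lemma \ref{unique} they form a finite set stable under $c\mapsto c/2$, so there are none. Moreover $\sigma$ acts on $\psi_{\infty,i}$ by $2^i$, on $\psi_{0,i}$ by $2^{-i}$, and unipotently on the pairs $(\xi_0,\phi_0)$. This proves $(*)$.

(1) By $(*)$ we have $\psi(x^2)-2x\psi(x)+x^2\psi(1)=\psi'(x^2)$ for a homomorphism $\psi':\G_a\to N$. The difference $Q$ of the two sides is a quadratic map which vanishes on transcendental elements. For an indeterminate $y$ we have $2Q(f)=Q(f+y)+Q(f-y)-2Q(y)$, so $Q=0$. Polarizing gives
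\[\psi(fg)-f\psi(g)-g\psi(f)+fg\psi(1)=\psi'(fg).\]
Taking $g=1$ shows $\psi'=0$, which is the assertion.

(2) The element $x\phi(x)$ is killed by $(\sigma-2)^2$. By $(*)$ and (1), there are $n\in N(K)$ and a derivation $\partial$ with $\phi(f)=n+f^{-1}\partial f$ for all transcendental $f$. Multiplicativity forces $n=0$. Any $f\neq0$ is the quotient of $fy$ by $y$.
\end{proof}

Let $N_1(K)$ be the $K$-vector space of derivations into $N$ over $K$. The map $\partial\mapsto\partial x$ embeds it in $N(K(x))$, because $f=(f+y)-y$. Hence the Galois action on $N_1(\ol K)$ is discrete. An invariant derivation over $\ol K$ descends to $K$: for $f\in K'\supset K$, the element $\partial f\in N(\ol{K'})$ does not depend on the embedding $\ol K\to\ol{K'}$, so it lies in $N(K')$. It follows that $N_1$ is a linear functor.

\begin{lemma}\label{line}
For every field $K$, the map $(n\otimes f,\partial\otimes g)\mapsto fn+g\,\partial x$ is an isomorphism
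\[\big(N(K)\otimes_KK(x)\big)\oplus\big(N_1(K)\otimes_KK(x)\big)\isom N(K(x)).\]
In particular $N(K(x))^{\tau=1}=N(K)\oplus N_1(K)$, and $\sigma$ acts on the two summands by $1$ and $2$.
\end{lemma}
\begin{proof}
We may assume that $K$ is algebraically closed. By Lemma \ref{homs} we can write $\phi_c(f)=f^{-1}\partial_cf$ and $\psi_{c,i}(f)=fn_{c,i}+\partial_{c,i}f$. Expand \eqref{pf} using $\partial(x-c)=\partial x-\partial c$, where $\partial c\in N(K)$. The elements $\partial_cx$ and $\partial_{c,i}x$ then have coefficients $x_c$, $-ix_c^{i+1}$ (for $c\neq\infty$) and $ix^{i-1}$, and these form a basis of $K(x)$. The elements $\xi_0$ and $n_{c,i}$ have coefficients $1$ and $x_c^i$, which also form a basis. So the left hand side is in bijection with the set of systems of components. We conclude by Lemma \ref{unique}.
\end{proof}

\begin{lemma}\label{iterate}
The functor $N_1$ has partial fractions. Every natural biderivation into $N$ is alternating.
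\end{lemma}
\begin{proof}
Let $K$ be algebraically closed and $\partial\in N_1(K(y))$. Expand $\partial x\in N(K(x,y))$ in the variable $y$ over $\ol{K(x)}$. Every $K$-automorphism of $\ol{K(x)}$ extending a power of $\tau$ fixes $\partial x$, and every one extending $\sigma$ multiplies it by $2$.

By Lemma \ref{unique}, automorphisms of the first kind permute the finitely many points $c\neq\infty$ that occur. The polynomial with these roots therefore has coefficients in $K(x)^{\tau=1}=K$, so all the $c$ lie in $K$. Hence each component has the same equivariance as $\partial x$. Its value at an element of an extension $K'/K$ thus lies in the subspace of $N(K'(x))$ where $\tau=1$ and $\sigma=2$. By Lemma \ref{line} this subspace is $N_1(K')$. So the components are homomorphisms to $N_1$, and they give an expansion of $\partial$.

If $B$ is a natural biderivation, then $B(x,x)$ is fixed by $\tau$ and multiplied by $4$ by $\sigma$. It vanishes by Lemma \ref{line}. As in the proof of Lemma \ref{homs}, this implies $B(f,f)=0$ for all $f$.
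\end{proof}

Define $N_0=N$ and $N_{j+1}=(N_j)_1$. An element of $N_j(K)$ is a natural map $K'^j\to N(K')$ which is a derivation in each variable. By Lemma \ref{iterate} it is alternating, so it is a natural linear map $\Omega^j_{K'}\to N(K')$. Precomposing with the wedge product makes $W(N)$, defined by $W(N)^{-j}=N_j(k)$, a non-positive $\Lambda$-module.

\begin{prop}\label{structure}
The functor $W\mapsto\Omega^0_W$ is an equivalence from non-positive modules to linear functors with partial fractions. Its inverse is $N\mapsto W(N)$. Under this equivalence $N_1=\Omega^{-1}_{W(N)}$.
\end{prop}
\begin{proof}
Evaluation gives a map $\Omega^0_{W(N)}\to N$. Apply Lemmas \ref{line} and \ref{iterate} to all the $N_j$, and use induction on $n$. This shows that the map is bijective on $k(x_1,\dots,x_n)$ (cf. \eqref{coords}). It is then bijective on algebraic extensions of these fields. Applied to $N_1$, the same result gives the last assertion.

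For $N=\Omega^0_W$, the natural map $W\to W(N)$ consequently induces a bijection on $\Omega^0_{(-)}(k(x_1,\dots,x_n))$ for every $n$. By \eqref{coords} it is an isomorphism.
\end{proof}

\section{Reciprocity for the Lie algebra}\label{reciprocity}

We return to $F\in\RSC$ and the functor $L$. Restricted to fields, $L$ is a linear functor. Indeed, algebraic extensions are covered by Lemma \ref{module}. An element of $L(K)$ which dies in $L(K(x))$ dies on a dense open of $\A^1_K$, and we may evaluate at a rational point of that open.

Let $K$ be algebraically closed, and let $U=\A^1_K-\Sigma$ and $h$ be as in \S\ref{fractions}.

\begin{prop}\label{law}
For $\xi\in L(U)$ there is an integer $m$ with the following property. Let $R$ be a field containing $K$, or a local ring of $U$. Let $a\sim_mb$ in $R[T]$, and suppose that $a=\prod(T-a_i)$ and $b=\prod(T-b_i)$ over an $R$-algebra $R'$. Then
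\[\sum_i\xi(a_i)=\sum_i\xi(b_i)\quad\text{in }F(R'[\epsilon]).\]
\end{prop}
\begin{proof}
Put $V=K\{t\}$. By \S\ref{recollection}\eqref{lift}, $\xi$ is the restriction of some $\beta\in F(C)$, where $C$ is connected, affine and \'etale over $U_V$, with special fibre $U$. Thus $C\otimes_VK[\epsilon]=U[\epsilon]$.

The relative symmetric powers of $C$ are smooth over $V$, and they represent the effective divisors on $C$ that are finite and flat over the base. Pulling $\beta$ back along the universal divisors, we obtain $\beta(Z)\in F(A)$ for each $V$-algebra $A$ and each such divisor $Z\subset C_A$. This element is additive in $Z$ and natural in $A$. Let $Z_a,Z_b\subset U_{R[\epsilon]}$ be the zero divisors of $a$ and $b$. It suffices to prove $\beta(Z_a)=\beta(Z_b)$.

\emph{Step 1: a compactification.} Embed $C$ in the normalization of $\P^1_V$ in its function field. Since $V$ is henselian, we may contract all the components of the special fibre other than the closure of $U$ \cite[\S6.7, Prop. 4]{blr}. We obtain a normal projective flat $V$-curve $Y\supset C$ whose special fibre $Y_0$ is irreducible. This fibre has no embedded points and contains $U$, so it is integral, with normalization $\P^1_K$. Choose an ideal $\sI\subset\sO_Y$ with zero set $Y-C$ which cuts out a modulus of $\beta$ on the generic fibre.

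Let $B\subset K(T)[\epsilon]$ be the semilocal ring of $Y\otimes_VK[\epsilon]$ at $Y_0-U$, and put $I=\sI B$. Let $\tilde B\subset K(T)$ be the semilocal ring of $\P^1_K$ at $\Sigma\cup\{\infty\}$, and let $\fr$ be its radical.

\begin{claim}\label{conductor}
We have $\fr^m\subset I$ for $m\gg0$.
\end{claim}

The ring $B$ is essentially of finite type. The ideal $I$ has finite colength in $B$, and $B/\epsilon B$ has finite colength in $\tilde B$. So for $e\gg0$,
\[B\subset\tilde B+\epsilon\fr^{-e},\qquad\epsilon\fr^e\subset I,\qquad\fr^e\subset\text{the image of $I$ in $\tilde B$}.\]
Each $g\in\fr^{2e}$ therefore has a lift $g+\epsilon g'\in I$ with $g'\in\fr^{-e}$. The product of two such lifts lies in $g_1g_2+\epsilon\fr^e$. Hence $\fr^{4e}\subset I$, which proves the claim. We fix such an $m$.

\emph{Step 2: the function $a/b$ on $Y_{R[\epsilon]}$.} Choose a monic $c\in K[T]$, prime to $h$, of the same degree as $a$ and $b$. Then $(a-b)/c\in\fr^m\otimes_KR$. Also $b/c$ is a unit modulo $\fr^m\otimes_KR$, say $ub/c=1+\rho$ with $u\in\tilde B\otimes_KR$ and $\rho\in\fr^m\otimes_KR$. We get
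\[\frac ab-1=\frac{u(a-b)}{c}\,(1+\rho)^{-1}.\]
By Claim \ref{conductor}, both $u(a-b)/c$ and $\rho$ lie in $I\otimes_KR$. Hence $a/b-1$ is a global section of $\sI\sO(Z_b)$ on $Y_{R[\epsilon]}$.

\emph{Step 3: lifting.} Put $A=R\{t\}$, a regular local $V$-algebra. By \S\ref{recollection}\eqref{lift}, applied to a symmetric power of $C$, the divisor $Z_b$ lifts to a divisor $\tilde Z_b\subset C_A$ that is finite and flat over $A$. Let $H\subset C$ be a section over $V$. It is an ample Cartier divisor on $Y$, since $Y_0$ is irreducible. For $n\gg0$, Serre vanishing lifts $a/b-1$ to
\[\psi\in H^0\big(Y_A,\sI\sO(\tilde Z_b+nH)\big).\]
Let $\tilde Z$ be the zero divisor of the section $1+\psi$ of $\sO(\tilde Z_b+nH)$. This section is nonzero on the integral closed fibre, so $\tilde Z$ is finite and flat over $A$. It does not meet the zero set of $\sI$, and it restricts to $Z_a+nH$ over $R[\epsilon]$.

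Over $\Frac A$, the function $1+\psi$ is congruent to $1$ modulo a modulus of $\beta$. By \S\ref{recollection}\eqref{modulus} and \eqref{inj},
\[\beta(\tilde Z)=\beta(\tilde Z_b)+n\beta(H)\quad\text{in }F(A).\]
Restricting to $R[\epsilon]$ gives $\beta(Z_a)=\beta(Z_b)$.
\end{proof}

By Proposition \ref{law}, every $\xi\in L(U)$ induces natural homomorphisms $J(K')\to L(K')$. By \eqref{jac}, there are $\xi_0,\phi_c,\psi_{c,i}$ such that
\begin{equation}\label{values}
\xi(u)=\xi_0+\sum_{c\in\Sigma}\phi_c(u-c)+\sum_{c\in\Sigma\cup\{\infty\}}\sum_i\psi_{c,i}(u_c^i)\quad\text{for all }u\in U(K').
\end{equation}
Taking $u=x$ shows that $L$ has partial fractions. We define $W=W_F$ to be $W(L)$. Proposition \ref{structure} gives isomorphisms
\[\theta:L(K)\isom\Omega^0_W(K)\]
for all fields $K$. We next extend them beyond fields.

\begin{prop}\label{regular}
The maps $\theta$ extend to a natural $R$-linear map $\theta:L(R)\to\Omega^0_W(R)$ on ind-smooth algebras. It is bijective for $R=K\{t\}$ when $K$ is algebraically closed.
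\end{prop}
\begin{proof}
Let $K$ be algebraically closed and let $P$ be a closed point of a smooth curve $C$ over $K$. We first show that passing to the generic point identifies $L(\sO_{C,P})$ with $\Omega^0_W(\sO_{C,P})$, compatibly with evaluation at $P$.

Suppose $C=\A^1_K$, and put $R=\sO_{C,P}$. Let $\xi\in L(U)$ with $P\in U$. By Lemma \ref{homs} and the equality $L_1=\Omega^{-1}_W$, formula \eqref{values} says that there is $\eta\in\Omega^0_W(U)$ with $\theta(\xi(u))=u^*\eta$ for all field-valued points $u$. This gives regularity and compatibility with evaluation.

The $R$-module $\Omega^0_W(R)$ is generated by $\Omega^0_W(K)$ and the elements $w\,dx$ with $w\in\Omega^{-1}_W(K)$. Such an element comes from $L(U')$ for some dense open $U'$. It is invariant under translation by integers, so we may arrange $P\in U'$. This gives surjectivity.

For injectivity, suppose $\xi\in L(U)$ vanishes on a dense open $U_0\subset U$. Let $x\in U(R)$ be the tautological point. Choose a monic $b_0\in K[T]$ of large degree with all roots in $U_0$. Put
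\[b=(T-x)b_0,\qquad a=b+yh^m\quad(y\in K),\]
so that $a\sim_mb$. For general $y$, the reduction of $a$ at $P$ has simple roots, all lying in $U_0$. Then $a$ splits over a finite \'etale Galois extension $R'$ of $R$, with roots in $U_0(R')$. Proposition \ref{law} gives $\xi(x)=0$ in $L(R')$, and hence in $L(R)$ by Lemma \ref{module}.

Now let $C$ be arbitrary, and let $C'\subset C$ be an open neighbourhood of $P$. Choose a finite map from the smooth compactification of $C$ to $\P^1_K$ whose fibre through $P$ is \'etale, is contained in $C'$, and lies over a point $Q\in\A^1_K$. Let $R'$ be the semilocal ring of this fibre. By Lemma \ref{module} and the previous case,
\[L(R')=L(\sO_{\A^1,Q})\otimes R'=\Omega^0_W(R').\]
As $C'$ shrinks, these rings exhaust $\sO_{C,P}$. This proves the assertion for $C$. The statement on $K\{t\}$ follows by passing to the colimit.

Finally, let $S$ be smooth, affine and connected. The local ring of $S$ at a point of codimension one is the local ring of a curve over some field. Extending that field to its algebraic closure, we see that the generic value of each $\xi\in L(S)$ is regular at this point and has the correct restriction to it. Since $\Omega^0_W$ is locally free, we obtain $\theta:L(S)\to\Omega^0_W(S)$. Using a regular system of parameters, we see that $\theta$ commutes with restriction to every point of $S$. It therefore commutes with all pullbacks, as these can be tested at generic points.
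\end{proof}

\section{Completion of the proof of the main theorem}\label{completion}

Let $R$ be smooth and $\beta\in F(R)$. By Lemma \ref{module} and Proposition \ref{regular}, the map $v\mapsto\theta(\partial_v\beta)$ is given by an element
\[\delta\beta\in\Omega^0_W(R)\otimes_R\Omega^1_{R/k},\]
and $\delta$ is natural in $R$. Let $\iota_v$ denote contraction from the right with a $k$-derivation $v$. It is $\Lambda$-linear. These contractions define a natural complex
\begin{equation}\label{koszul}
0\to\Omega^1_W\overset{\iota}{\to}\Omega^0_W\otimes\Omega^1_{/k}\to\Omega^{-1}_W\otimes\Sym^2\Omega^1_{/k}.
\end{equation}
In the coordinates \eqref{coords} this is the direct sum, over $i\geq0$, of the Koszul sequences
\[0\to\Omega^{i+1}_{/k}\to\Omega^i_{/k}\otimes\Omega^1_{/k}\to\Omega^{i-1}_{/k}\otimes\Sym^2\Omega^1_{/k}\]
tensored with $W^{-i}$. So it is exact.

\begin{prop}\label{alt}
There is a unique morphism $\omega_F:F\to\Omega^1_W$ in $\PST$ such that $\iota_v\omega_F(\beta)=\theta(\partial_v\beta)$ for all $\beta$ and $v$.
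\end{prop}
\begin{proof}
Let $q(\beta)$ be the image of $\delta\beta$ in the last term of \eqref{koszul}. By \S\ref{recollection}\eqref{forms} it suffices to show $q(\beta)(v,v)=0$ for each vector field $v$ on $\Spec R$.

For $e\in F(R\{t\})$, put
\[Q(e)=q(e)\Big(\frac{d}{dt},\frac{d}{dt}\Big)\Big|_{t=0}\in\Omega^{-1}_W(R).\]
By naturality of $q$, we have $Q(e(-t))=Q(e)$, and $Q(e'(t^2))=0$ for every $e'$. Lemma \ref{average} then gives $2Q(e)=0$. Now lift $1+\epsilon v$ to a map $R\to R\{t\}$, and let $e$ be the pullback of $\beta$. Then $Q(e)=q(\beta)(v,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Any morphism $\omega':F\to\Omega^1_{W'}$ induces maps $F(A)\to\Omega^1_{W'}(A)$ for all $k$-algebras $A$. Taking the coefficient of $d\epsilon$ for $A=K[\epsilon]$, we get a morphism of linear functors
\[\Lie\omega':L\to\Omega^0_{W'},\qquad\partial_v\beta\mapsto\iota_v\omega'(\beta).\]
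For $\omega'=\omega_F$ this morphism is $\theta$, which proves (2).

The morphism $\omega'$ is determined by $\Lie\omega'$, because $\iota$ is injective and $\Omega^1_{W'}$ is locally free. By Proposition \ref{structure} there is a unique $u:W\to W'$ with $\Lie\omega'=u\circ\theta$. This equation is equivalent to $\omega'=u\circ\omega_F$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Lemma \ref{galois} we may assume that $K$ is algebraically closed. Put $V=K\{t\}$ and $A_n=K[t]/t^{n+1}$. We have
\[\Omega^1_W(A_n)=\big(\Omega^1_W(K)\otimes A_n\big)\oplus\big(\Omega^0_W(K)\otimes K[t]/t^n\big)dt,\]
so the map in (3) is well defined. Let $G_n$ be the kernel of the surjection $F(A_n)\to F(A_{n-1})$. By induction on $n$, it suffices to show that $\dot\omega_F$ maps $G_n$ bijectively onto $\Omega^0_W(K)\,t^{n-1}$.

The ring map $V[\epsilon]\to A_n$ given by $\epsilon\mapsto t^n$ induces
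\[\rho:L(V)\to G_n.\]
This map is surjective. Indeed, $G_n$ is spanned by the $x^*\beta-y^*\beta$ with $x,y:R\to V$ congruent modulo $t^n$. We have $x\equiv y+t^nv\bmod t^{n+1}$ for a derivation $v:R\to K$. Since $R$ is smooth, $v$ lifts to a derivation $\tilde v:R\to V$ along $y$, and then $x^*\beta-y^*\beta=\rho(\partial_{\tilde v}\beta)$.

The map $\rho$ kills $tL(V)$, because $t\epsilon\mapsto0$. By Proposition \ref{regular} it factors through
\[L(V)/tL(V)=\Omega^0_W(K)\oplus\Omega^{-1}_W(K)\,dt.\]
We claim that it kills the second summand. Let $\zeta\in\mu_{n+1}$ act on $V$ and $A_n$ by $t\mapsto\zeta t$. Then $\zeta^*\rho(\xi)=\rho(\zeta^n\cdot\zeta^*\xi)$. For $\xi=w\,dt$ we have $\zeta^*\xi=\zeta\xi$, so $\rho(\xi)$ is $\mu_{n+1}$-invariant. By Lemma \ref{average}, an invariant element of $F(A_n)$ is the image of an arc $e'(t^{n+1})$, so it lies in $F(K)$. Since $\rho(\xi)$ vanishes at $t=0$, it is zero.

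Thus $\rho:L(K)\to G_n$ is surjective. For $\xi\in L(K)$, the element $\rho(\xi)$ is the pullback of $\xi$ under $\epsilon\mapsto t^n$. Hence
\[\dot\omega_F(\rho(\xi))=n\,t^{n-1}\theta(\xi).\]
As $\theta$ is bijective, this completes the proof.
\end{proof}

\begin{cor}\label{criterion}
Let $F\in\RSC$ be a quotient sheaf of $\Q_{\mathrm{tr}}(S)$ for some $S\in\Sm$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Hom_{\PST}(F,\Omega^j_{/k})=0$ for all $j\geq1$;
\item[(b)] $\Lie F(K)=0$ for all $K$;
\item[(c)] every arc of $F$ is constant to infinite order.
\end{itemize}
\end{cor}
\begin{proof}
By Theorem \ref{main} and \eqref{coords}, each of (b) and (c) is equivalent to $W_F=0$, and this implies (a).

Let $W'$ be the quotient of $W_F$ by its part of degree $\geq1-\dim S$. Then $\Omega^1_{W'}(S)=0$ by \eqref{coords}, so $\Hom(F,\Omega^1_{W'})=0$. By Theorem \ref{main}(1), $W'=0$. Thus $W_F$ is bounded below. If it is nonzero, a linear form on its lowest nonzero piece $W_F^{-m}$ is a nonzero module map to $k$ placed in degree $-m$. This gives a nonzero morphism $F\to\Omega^{m+1}_{/k}$.
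\end{proof}

\section{Implications on zero-cycles}\label{zerocycles}

Let $X$ be smooth and projective of pure dimension $d$. The sheaf $F=h_0(X)$ is $\A^1$-invariant, and it is a quotient sheaf of $\Q_{\mathrm{tr}}(X)$ \cite[Th. 2.2]{hk}. In particular $\Fil^n$ is spanned by the differences $x^*\Gamma-y^*\Gamma$, where $\Gamma$ is a family of zero-cycles on $X$ over a smooth base and $x\equiv y\bmod t^n$.

\begin{proof}[Proof of Theorem \ref{cycles}]
Let $W$ be a non-positive module. We have $\Omega^1_W(\P^1_K)=\Omega^1_W(K)$, since $\Omega^1_{\P^1_K/K}$ has no global sections. So a section of $\Omega^1_W$ over $X$ kills rational equivalence over every field. Sections of $\Omega^1_W$ are determined by their generic values, and therefore
\[\Hom_{\PST}(F,\Omega^1_W)=H^0(X,\Omega^1_W).\]

Put $\omega_X=\Omega^d_{X/k}$. The filtration of $\Omega^\bullet_X$ by the submodules $\Lambda^{\geq i}\Omega_X^\bullet$ yields $\Lambda$-linear quotient maps $\Omega^n_X\to\Lambda^{n-d}\otimes_k\omega_X$. Combined with the wedge product, they define
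\[(W\otimes_\Lambda\Omega^\bullet_X)^1\longrightarrow\underline{\Hom}_{\Lambda\otimes\sO_X}\big(\Omega_X^{\bullet+d-1},W\otimes_k\omega_X\big),\]
where the right hand side consists of maps of degree zero. In \'etale coordinates both sides are $\bigoplus_iW^{1-i}\otimes_k\Omega^i_{X/k}$, and the map is an isomorphism.

For a quasi-coherent sheaf $\mathcal E$ and a $k$-vector space $E$, Serre duality gives
\[\Hom_{\sO_X}(\mathcal E,E\otimes_k\omega_X)=\Hom_k(H^d(X,\mathcal E),E),\]
naturally in $\mathcal E$ and $E$. One reduces to coherent $\mathcal E$ by taking colimits. Applying this in each degree, we get
\[H^0(X,\Omega^1_W)=\Hom_\Lambda(M,W),\qquad M^j=H^d(X,\Omega^{j+d-1}_{X/\Q}).\]
By Theorem \ref{main}(1) and Yoneda's lemma, $W_F=M/M^{>0}$. Since $\Omega^\bullet_K$ is free over $\Lambda$,
\[\Omega^0_{W_F}(K)=(M\otimes_\Lambda\Omega^\bullet_K)^0=H^d(X_K,\Omega^{d-1}_{X_K/\Q}).\]
The theorem now follows from Theorem \ref{main}(2) and (3).
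\end{proof}

\begin{proof}[Proof of Corollary \ref{bloch}]
(1) The direct summand $\pi_*F$ is a quotient of $\Q_{\mathrm{tr}}(X)$, and
\[\Hom(\pi_*F,\Omega^j_{/k})=\pi^*H^0(X,\Omega^j_{X/k})=0\quad\text{for }j\geq1.\]
So Corollary \ref{criterion} applies.

(2) The natural map
\[H^d(X_K,\Omega^{d-1}_{X_K/\Q})\to H^d(X_K,\Omega^{d-1}_{X_K/K})=H^0(X_K,\Omega^1_{X_K/K})^\vee\]
is surjective. Its kernel has a finite filtration whose graded pieces are quotients of
\[\Omega^i_K\otimes_KH^0(X_K,\Omega^{i+1}_{X_K/K})^\vee,\qquad i\geq1.\]
Under either hypothesis the map is therefore bijective. Take $W=k$ in the preceding proof. We find that $\dot\omega_F(z)$ is the linear form sending $\eta\in H^0(X,\Omega^1_{X/k})$ to the coefficient of $dt$ in $z^*\eta$. For $z$ of degree zero, $z^*\eta$ is the pullback, along the Albanese class of $z$, of the invariant form corresponding to $\eta$. Hence $\dot\omega_F(z)=0$, and we conclude by Theorem \ref{main}(3).
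\end{proof}

\section{Hom's into \texorpdfstring{$\Omega^m$}{K\"ahler differentials}}\label{homOmega}

The following formulas are due to Merici and Saito \cite[\S0]{ms}, who asked for a proof avoiding modulus sheaves with transfers. The proof below uses only \S\ref{fractions}.

\begin{cor}
Every morphism of presheaves $\Omega^n\to\Omega^m$ on $\Sm$ has the form
\[\alpha\mapsto\omega_1\wedge\alpha+\omega_2\wedge d\alpha\]
with $\omega_1\in\Omega^{m-n}_k$ and $\omega_2\in\Omega^{m-n-1}_k$. Every morphism $\sK^M_n\to\Omega^m$ has the form $\omega_1\wedge\dlog(-)$.
\end{cor}
\begin{proof}
It suffices to argue on fields. The functor $N=\Omega^m$ equals $\Omega^0_W$, where $W^{-j}=\Lambda^{m-j}$ for $j\geq0$. So $N_j(k)=\Omega^{m-j}_k$ by Proposition \ref{structure}. Given $\phi:\Omega^n\to\Omega^m$, put
\[\Phi(f,g)=\phi(f\,\dlog g_1\wedge\dots\wedge\dlog g_n).\]
Apply Lemma \ref{homs} in each variable, over a field containing the other variables. It shows that
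\[g_1\cdots g_n\,\Phi(1,g)\qquad\text{and}\qquad g_1\cdots g_n\big(\Phi(f,g)-f\Phi(1,g)\big)\]
are natural multiderivations, in $n$ and $n+1$ variables respectively. They define $\omega_1\in N_n(k)$ and $\omega_2\in N_{n+1}(k)$. This proves the first formula, since the forms $f\,\dlog g_1\wedge\dots\wedge\dlog g_n$ span $\Omega^n$. For $\sK^M_n$, omit the variable $f$.
\end{proof}

\end{document}
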